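\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Bismut curvature of type $(1,1)$]{Bismut curvature of type $(1,1)$ and the classification of locally conformally K\"ahler metrics with holomorphic Lee field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bismut connection, curvature, Lee field, locally conformally K\"ahler metric}
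\subjclass[2010]{53C55; 53C05; 32J15}

\begin{document}

\begin{abstract}
We study Hermitian metrics whose Bismut curvature is of type $(1,1)$, without imposing the first Bianchi identity. For a locally conformally K\"ahler metric this means that the Lee vector field is holomorphic. We describe all such metrics on compact manifolds, in every dimension. Either the metric is a K\"ahler metric divided by a Killing potential, or it has a positive automorphic potential and its Lee field has no zeros. In complex dimension at least $3$, the second case occurs exactly on the submanifolds of linear Hopf manifolds. We also classify all compact Hermitian surfaces with Bismut curvature of type $(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Among the connections preserving a Hermitian structure $(J,g)$ on a manifold $X$, exactly one has totally skew-symmetric torsion. It is the Bismut connection $\nabla^B$ \cite{bismut}. Following \cite{aouv}, it is said to be \emph{K\"ahler-like} when its curvature obeys both the first Bianchi identity and the \emph{type condition}
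\begin{equation}\label{type}
R^B(Jx,Jy,z,w)=R^B(x,y,z,w).
\end{equation}
Condition \eqref{type} says that $\nabla^B$ defines a holomorphic structure on $T^{1,0}X$.

Metrics with both properties are now well understood. They are the SKT metrics with parallel Bismut torsion \cite{zhao-zheng}, and their structure is described in \cite{bpt}. On surfaces they are the Vaisman metrics \cite{fino-tardini,zhao-zheng}. Much less is known about \eqref{type} alone. Fino and Tardini \cite{fino-tardini} showed that on a compact surface it forces the metric to be locally conformally K\"ahler (\emph{lck}). Most compact surfaces carry lck metrics, so this leaves open which surfaces occur. We prove the following.

\begin{thmA}
A compact complex surface admits a Hermitian metric satisfying \eqref{type} if and only if it is a K\"ahler surface, a Hopf surface, a Kodaira surface or a minimal properly elliptic surface.
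\end{thmA}

Here Hopf and Kodaira surfaces may be primary or secondary.

For an lck metric of any dimension, \eqref{type} is equivalent to the holomorphicity of the Lee vector field, and hence to the $J$-invariance of the Bismut--Ricci tensor (cf.\ \cite[Lemma 2.1]{moroianu-perri}). Compact lck manifolds with holomorphic Lee field were considered by A.~Moroianu, S.~Moroianu and Ornea \cite{mmo}. They proved that the metric is Vaisman if it is Gauduchon or if the Lee field has constant length, and they found non-Vaisman examples. Potentials for such metrics were investigated by Istrati \cite{istrati}. Madani, Moroianu and Pilca \cite{mmp} described these metrics under the assumption that the complex manifold admits a Vaisman metric. To our knowledge the general case has remained open, including the question whether the Lee field can have zeros when the Lee form is not exact. Our main result settles it.

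\begin{thmB}
Let $(X,J,\omega)$ be a compact lck manifold of complex dimension $n\geq2$, or an arbitrary compact Hermitian surface. Then $\omega$ satisfies \eqref{type} if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $\omega=\Omega/u$, where $\Omega$ is a K\"ahler metric on $X$ and $u$ is a positive Killing potential of $\Omega$.
\item[(ii)] On the universal cover,
$$
\omega=\frac{dd^c\phi}{Z\phi},
$$
where $\phi$ is a positive, automorphic, strictly plurisubharmonic function, and $Z$ is a real holomorphic vector field on $X$ with $(JZ)\phi=0$ and $Z\phi>0$.
\end{enumerate}
The two cases are mutually exclusive. In case {\rm(ii)} the Lee field is $-Z$, it has no zeros, and $\phi$ is unique up to a constant factor.
\end{thmB}

No assumption is made on the rank of the Lee class. Combined with the embedding theorem of Ornea and Verbitsky, Theorem B gives a curvature characterization of the submanifolds of Hopf manifolds.

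\begin{thmC}
For a compact complex manifold $X$ of dimension $n\geq3$ the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ admits an lck metric which satisfies \eqref{type} and is not globally conformally K\"ahler;
\item[(b)] $X$ admits an lck metric with potential;
\item[(c)] $X$ embeds holomorphically in a linear Hopf manifold.
\end{enumerate}
\end{thmC}

The equivalence of (b) and (c) is due to Ornea and Verbitsky \cite{ov-potential,ov-rank}; the new part is (a).

In Section \ref{sec:lck} we prove Theorem B. We solve one linear elliptic equation on $X$, and an integral formula of Hodge index type shows that the solution is a potential for the metric. The formula was suggested by the log-concavity of Duistermaat--Heckman measures \cite{graham} and by the CR twists of Apostolov and Calderbank \cite{apostolov-calderbank}, but its proof uses only Stokes' theorem. In Section \ref{sec:hopf} we construct metrics on Hopf manifolds and their submanifolds, and prove Theorem C. In the last Section we prove Theorem A and discuss deformations.

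We do not obtain a classification of the non-lck solutions of \eqref{type} in dimension $n\geq3$. Example \ref{ex:nil} shows that new metrics appear there, even among SKT ones.

\section{Preliminaries}

Throughout, $(X,J,g)$ is a connected Hermitian manifold of complex dimension $n\geq2$, and we identify $g$ with $\omega=g(J\cdot,\cdot)$. On $1$-forms we put $J\alpha=-\alpha\circ J$, so that $\iota_{\alpha^\sharp}\omega=J\alpha$. On functions we put $d^cf=Jdf$, so that $dd^c=2i\del\delbar$. The metric is \emph{SKT} if $\del\delbar\omega=0$. A vector field $Z$ is \emph{real holomorphic} if $L_ZJ=0$, and then so is $JZ$. A \emph{Killing potential} of a K\"ahler metric is a real function with real holomorphic gradient.

For a real $(1,1)$-form $\beta$, let $\tr\beta$ be the sum of its eigenvalues with respect to $\omega$, and let $|\beta|^2$ be the sum of their squares. Then
\begin{equation}\label{traces}
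n\,\beta\wedge\omega^{n-1}=(\tr\beta)\,\omega^n,\qquad
n(n-1)\,\beta^2\wedge\omega^{n-2}=\big((\tr\beta)^2-|\beta|^2\big)\,\omega^n.
\end{equation}

The metric is \emph{lck} if
$$
d\omega=\theta\wedge\omega,\qquad d\theta=0 .
$$
We call $\theta$ the \emph{Lee form} and $\xi=\theta^\sharp$ the \emph{Lee field}. An lck metric is \emph{strict} if $\theta$ is not exact, \emph{Gauduchon} if $d^*\theta=0$, and \emph{Vaisman} if $\nabla^{LC}\theta=0$. The Lee field of a Vaisman metric is real holomorphic.

On the universal cover $\widetilde X$ we can write $\theta=-d\log u$ with $u>0$. Then $u\omega$ is K\"ahler, and $u$ is \emph{automorphic}: every deck transformation multiplies it by a positive constant.

\begin{definition}
A \emph{potential} is a smooth, positive, automorphic, strictly plurisubharmonic function $\phi$ on $\widetilde X$. An lck metric \emph{has a potential} if its lift is conformal to $dd^c\phi$ for such a $\phi$. An \emph{admissible pair} $(\phi,Z)$ consists of a potential and a real holomorphic vector field $Z$ on $X$ whose lift satisfies $(JZ)\phi=0$ and $Z\phi>0$.
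\end{definition}

Let $\nabla$ be the Chern connection and $T$ its torsion. For vector fields $x,y$ of type $(1,0)$ one has (cf.\ \cite{gauduchon})
\begin{equation}\label{bismut-chern}
\nabla^B_xy=\nabla_xy-T(x,y).
\end{equation}
The next two statements are essentially known (cf.\ \cite{zhao-zheng-btp,fino-tardini,moroianu-perri}), and we include their short proofs.

\begin{lemma}\label{lem:20}
For vectors $x,y,z$ of type $(1,0)$ one has $R^B(x,y)z=(\nabla_zT)(x,y)$. In particular, \eqref{type} holds if and only if $(\nabla_zT)(x,y)=0$ for all such vectors.
\end{lemma}

\begin{proof}
The Chern curvature has no $(2,0)$-part. Writing $\mathfrak S$ for the cyclic sum, \eqref{bismut-chern} therefore gives
$$
R^B(x,y)z=-(\nabla_xT)(y,z)-(\nabla_yT)(z,x)-\mathfrak S\,T(T(x,y),z).
$$
The Bianchi identity of $\nabla$ reads $\mathfrak S\{(\nabla_xT)(y,z)+T(T(x,y),z)\}=0$, and the formula follows. Condition \eqref{type} means that $R^B(x,y)=0$ for $x,y$ of type $(1,0)$. This endomorphism is $g$-skew and commutes with $J$, so it vanishes as soon as it vanishes on $T^{1,0}X$.
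\end{proof}

\begin{prop}\label{prop:type}
An lck metric satisfies \eqref{type} if and only if its Lee field is real holomorphic. A Hermitian metric on a compact surface which satisfies \eqref{type} is lck.
\end{prop}

\begin{proof}
In both situations $d\omega=\theta\wedge\omega$ for a real $1$-form $\theta$. Hence $T(x,y)=\theta(x)y-\theta(y)x$ on vectors of type $(1,0)$. By Lemma \ref{lem:20}, condition \eqref{type} says that $(\nabla_z\theta)(x)=0$ for $x,z$ of type $(1,0)$. After conjugation this is $\delbar\xi^{1,0}=0$.

Now let $X$ be a compact surface satisfying \eqref{type}. For $x,y$ of type $(1,0)$,
$$
d\theta(x,y)=(\nabla_x\theta)(y)-(\nabla_y\theta)(x)+\theta(T(x,y))=0,
$$
so $d\theta$ is of type $(1,1)$. It is trace-free, because $d\theta\wedge\omega=d^2\omega=0$. By \eqref{traces} and Stokes' theorem, $\int_X|d\theta|^2\omega^2=-2\int_Xd\theta\wedge d\theta=0$.
\end{proof}

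\section{The type condition on lck manifolds}\label{sec:lck}

In this Section $X$ is compact, $\omega$ is lck, and $K=J\xi$. From the definitions,
\begin{equation}\label{K}
\iota_K\omega=-\theta,\qquad \theta(K)=0 .
\end{equation}
Cartan's formula then gives $L_K\omega=0$ and $L_K\theta=0$. We write $d_\theta=d-\theta\wedge$, so that $d(u\alpha)=u\,d_\theta\alpha$ on $\widetilde X$.

\subsection{An integral formula}

\begin{lemma}\label{lem:integral}
Let $\lambda$ be a real $1$-form on $X$ with $L_K\lambda=0$. Put
$$
\ell=\lambda(K),\qquad \beta=d_\theta\lambda+\ell\,\omega .
$$
Then
\begin{gather}
\beta\wedge\omega^{n-1}=d(\lambda\wedge\omega^{n-1}),\label{linear}\\
\int_X\Big((n-1)\,\beta^2\wedge\omega^{n-2}+2\ell\,\beta\wedge\omega^{n-1}\Big)=0.\label{quadratic}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma=d_\theta\lambda$. Then $d\sigma=\theta\wedge\sigma$. Since $L_K\lambda=0$, we also have
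\begin{equation}\label{iota}
\iota_K\sigma=-d\ell+\ell\,\theta .
\end{equation}
The form $\lambda\wedge\omega^n$ vanishes for degree reasons. Contracting it with $K$ and using \eqref{K}, we get
\begin{equation}\label{contraction}
n\,\theta\wedge\lambda\wedge\omega^{n-1}=\ell\,\omega^n .
\end{equation}
Therefore
$$
d(\lambda\wedge\omega^{n-1})=\sigma\wedge\omega^{n-1}+n\,\theta\wedge\lambda\wedge\omega^{n-1}=(\sigma+\ell\omega)\wedge\omega^{n-1},
$$
which is \eqref{linear}.

We now compute $I=\int_X\theta\wedge\lambda\wedge\sigma\wedge\omega^{n-2}$ in two ways. First,
$$
d(\lambda\wedge\sigma\wedge\omega^{n-2})=\sigma^2\wedge\omega^{n-2}+n\,\theta\wedge\lambda\wedge\sigma\wedge\omega^{n-2},
$$
and so
\begin{equation}\label{I1}
nI=-\int_X\sigma^2\wedge\omega^{n-2}.
\end{equation}
Second, we contract the zero form $\lambda\wedge\sigma\wedge\omega^{n-1}$ with $K$. By \eqref{K}, \eqref{iota} and \eqref{contraction},
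$$
(n-1)\,\theta\wedge\lambda\wedge\sigma\wedge\omega^{n-2}
=\ell\,\sigma\wedge\omega^{n-1}-d\ell\wedge\lambda\wedge\omega^{n-1}+\frac1n\,\ell^2\omega^n .
$$
Stokes' theorem and \eqref{linear} give $-\int_Xd\ell\wedge\lambda\wedge\omega^{n-1}=\int_X\ell\,(\sigma+\ell\omega)\wedge\omega^{n-1}$. Hence
\begin{equation}\label{I2}
(n-1)I=\int_X\Big(2\ell\,\sigma\wedge\omega^{n-1}+\frac{n+1}{n}\,\ell^2\omega^n\Big).
\end{equation}
Eliminating $I$ from \eqref{I1} and \eqref{I2}, we obtain
$$
\int_X\Big((n-1)\,\sigma^2\wedge\omega^{n-2}+2n\,\ell\,\sigma\wedge\omega^{n-1}+(n+1)\,\ell^2\omega^n\Big)=0 .
$$
Since $\beta=\sigma+\ell\omega$, this is \eqref{quadratic}.
\end{proof}

\subsection{Existence of the potential}

\begin{theorem}\label{thm:potential}
Let $\omega$ be a strict lck metric with real holomorphic Lee field on a compact manifold $X$. Then the equation
\begin{equation}\label{pde}
d_\theta^*d_\theta\,p=1
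\end{equation}
has a unique solution $p\in C^\infty(X,\R)$. This solution is positive and $K$-invariant, and it satisfies
\begin{equation}\label{conclusion}
\omega=d_\theta Jd_\theta p,\qquad p\,|\theta|^2-\xi(p)=1,\qquad d^*d_\theta p=0 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $d_\theta f=0$ for a real function $f\not\equiv0$. Then $uf$ is a non-zero constant on $\widetilde X$, so $\theta=d\log|f|$ is exact, contrary to the assumption. Thus the self-adjoint elliptic operator $d_\theta^*d_\theta$ is injective on functions, hence bijective. This gives the solution $p$.

The flow of $K$ preserves $\omega$ and $\theta$. By hypothesis it preserves $J$ as well, and therefore $g$. It follows from uniqueness that $p$ is $K$-invariant. Put
$$
\mu=d_\theta p,\qquad \lambda=J\mu .
$$
Then $L_K\lambda=0$, so Lemma \ref{lem:integral} applies. On $\widetilde X$ we have $u\lambda=d^c(up)$, and hence
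\begin{equation}\label{cover}
u\,d_\theta\lambda=dd^c(up).
\end{equation}
In particular the form $\beta=d_\theta\lambda+\ell\omega$ is of type $(1,1)$.

Next, $\ell=(J\mu)(J\xi)=\mu(\xi)$. Since $n\,\lambda\wedge\omega^{n-1}=\iota_{\mu^\sharp}\omega^n$, formulas \eqref{traces} and \eqref{linear} give $\tr\beta=-d^*\mu$. Equation \eqref{pde} reads $d^*\mu-\mu(\xi)=1$, that is,
\begin{equation}\label{gauge}
\ell=-1-\tr\beta .
\end{equation}
We insert \eqref{traces} and \eqref{gauge} in \eqref{quadratic}, and use that $\int_X(\tr\beta)\,\omega^n=0$. The result is
$$
0=\int_X\big((\tr\beta)^2-|\beta|^2+2\ell\tr\beta\big)\,\omega^n
=-\int_X\big((\tr\beta)^2+|\beta|^2\big)\,\omega^n .
$$
Hence $\beta=0$, and then $\ell=-1$ by \eqref{gauge}. So $d_\theta\lambda=\omega$, $\mu(\xi)=-1$ and $d^*\mu=0$, which are the three identities in \eqref{conclusion}.

Finally, at a minimum point of $p$ the second identity gives $p|\theta|^2=1$. Therefore $p>0$ everywhere.
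\end{proof}

We can now describe all the metrics.

\begin{proof}[Proof of Theorem B]
Assume \eqref{type}. By Proposition \ref{prop:type}, the metric is lck and $\xi$ is real holomorphic.

If $\theta$ is exact, then $u$ is a function on $X$. Its gradient with respect to the K\"ahler metric $\Omega=u\omega$ is $u^{-1}(du)^\sharp=-\xi$, so (i) holds.

If $\theta$ is not exact, let $p$ be as in Theorem \ref{thm:potential}, and put $\phi=up$ and $Z=-\xi$. The function $\phi$ is positive, automorphic and $K$-invariant. By \eqref{conclusion} and \eqref{cover},
$$
dd^c\phi=u\,\omega,\qquad Z\phi=u\big(p|\theta|^2-\xi(p)\big)=u .
$$
Thus (ii) holds.

Conversely, the metric in (i) is lck with Lee form $-d\log u$. Its Lee field is minus the $\Omega$-gradient of $u$, so it is real holomorphic. In case (ii) put $u=Z\phi$. Deck transformations multiply $u$ and $\phi$ by the same constants. Hence $\omega=u^{-1}dd^c\phi$ is an lck metric on $X$ with $\theta=-d\log u$. The flow of $JZ$ preserves $d^c\phi$, so
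$$
\iota_{JZ}\,dd^c\phi=-d\big(d^c\phi(JZ)\big)=-du .
$$
This says that $\iota_{JZ}\omega=\theta$, that is, $\xi=-Z$. In both cases \eqref{type} follows from Proposition \ref{prop:type}.

In case (ii) the Lee field has no zeros, because $Z\phi>0$. In case (i) it vanishes at a maximum point of $u$. So the two cases are exclusive.

It remains to prove uniqueness in (ii). The metric determines $Z$, and it determines $u=Z\phi$ up to a constant factor, which we fix. The function $\phi/u$ is defined on $X$ and satisfies the second equation in \eqref{conclusion}. The difference $q$ of two solutions of that equation satisfies $q|\theta|^2=\xi(q)$. Since $\theta$ has no zeros, the maximum and the minimum of $q$ are both zero.
\end{proof}

\begin{cor}
Let $X$ be a compact complex manifold admitting a strict lck metric with real holomorphic Lee field. Then all the Chern numbers of $X$ vanish, and $X$ contains no rational curve.
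\end{cor}

\begin{proof}
A holomorphic vector field without zeros forces all Chern numbers to vanish \cite{bott}. A holomorphic map $\mathbb{P}^1\to X$ lifts to $\widetilde X$, which carries a strictly plurisubharmonic function. Hence the map is constant.
\end{proof}

The rigidity theorem of \cite{mmo} also follows from \eqref{conclusion}.

\begin{cor}[\cite{mmo}]\label{cor:mmo}
A compact lck metric with real holomorphic Lee field is Vaisman if it is Gauduchon or if $|\theta|$ is constant.
\end{cor}

\begin{proof}
If $\theta$ is exact, either hypothesis gives $\theta=0$. Otherwise we claim that $p$ is constant. When $|\theta|$ is constant, this follows by evaluating the second identity of \eqref{conclusion} at the extrema of $p$. When $d^*\theta=0$, the third identity reads $d^*dp+\xi(p)=0$, and the strong maximum principle applies.

Now $Z\phi=\phi/p$, so the flow of $Z$ multiplies $dd^c\phi$ and $Z\phi$ by the same constant. Thus $\xi$ is Killing. Since $\theta$ is closed, it is parallel.
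\end{proof}

\section{Hopf manifolds and their submanifolds}\label{sec:hopf}

In this Section we construct admissible pairs. The potentials come from the pseudoconvex shell construction of Ornea and Verbitsky \cite{ov-shells}, which goes back to \cite{gauduchon-ornea}. Metrics with holomorphic Lee field on non-diagonal Hopf surfaces were found earlier by Belgun (see \cite{mmp}).

Let $N\geq2$ and $S=\diag(a_1,\dots,a_N)$ with $0<|a_j|<1$. We say that an automorphism $\gamma$ of $\C^N$ is \emph{in normal form} if $\gamma=S\circ U_1$, where the flow $U_t$ is of one of the following kinds:
\begin{itemize}
\item $U_t=e^{tP}$, with $P$ strictly upper triangular and commuting with $S$;
\item $N=2$, $a_1=a_2^m$ for some $m\geq1$, and $U_t(z)=(z_1+t\varepsilon z_2^m,\,z_2)$.
\end{itemize}
A \emph{linear Hopf manifold} is the quotient of $\C^N\setminus\{0\}$ by an invertible linear contraction. By the Jordan decomposition, that contraction can be taken in normal form.

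For $\tau\in\C$ put $D_\tau=\diag(|a_1|^{-\tau},\dots,|a_N|^{-\tau})$. Let $Z$ be the generator of the real flow $D_t$, so that $JZ$ generates $D_{it}$.

\begin{lemma}\label{lem:shell}
Let $\gamma$ be in normal form. Then $Z$ is $\gamma$-invariant, and there is a smooth, positive, strictly plurisubharmonic function $\phi$ on $\C^N\setminus\{0\}$ such that
$$
\gamma^*\phi=c\,\phi\quad(0<c<1),\qquad (JZ)\phi=0,\qquad Z\phi>0 .
$$
\end{lemma}

\begin{proof}
Put $E=\diag(a_j/|a_j|)$. The maps $E$, $D_\tau$ and $U_t$ all commute. Hence $B_t=D_t\circ U_{-t}$ is a flow of biholomorphisms preserving $Z$, and $\gamma=E\circ B_{-1}$ preserves $Z$ too.

The field $Z$ points strictly outwards along the unit sphere $\Sigma$. By rescaling the coordinates we can make $P$, or $\varepsilon$, as small as we wish without changing $S$. We may therefore assume that the generator of $B_t$ also points strictly outwards along $\Sigma$.

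Every orbit of $B_t$ in $\C^N\setminus\{0\}$ runs from the origin to infinity, so it crosses $\Sigma$ exactly once, and transversally. Thus the rule $\psi(B_tz)=t$, for $z\in\Sigma$, defines a smooth function with $\psi\circ B_t=\psi+t$. The unitary maps $E$ and $D_{it}$ preserve $\Sigma$ and commute with $B_t$, so they preserve $\psi$. Consequently $\gamma^*\psi=\psi-1$ and $(JZ)\psi=0$.

The function $\psi$ is a defining function for the unit ball. Hence $Z\psi>0$ along $\Sigma$. By strict pseudoconvexity, $dd^c\psi+k\,d\psi\wedge d^c\psi>0$ along $\Sigma$ for a large constant $k$. Both expressions are $B_t$-invariant, so both inequalities hold everywhere. We take $\phi=e^{k\psi}$.
\end{proof}

The next Lemma is a standard application of the Jordan decomposition to jets.

\begin{lemma}\label{lem:jets}
Let $\gamma$ be in normal form.
\begin{enumerate}
\item $Z$ is tangent to every closed $\gamma$-invariant complex submanifold $Y\subset\C^N\setminus\{0\}$ of pure positive dimension.
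\item $Z$ is preserved by every automorphism $f$ of $\C^N\setminus\{0\}$ commuting with $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of germs of holomorphic functions at the origin, and let $\mathfrak m$ be its maximal ideal. On $\mathcal O/\mathfrak m^k$ the operator $S^*$ is diagonal, with eigenvalue $a^I$ on the monomial $z^I$. The operator $U_1^*$ is unipotent and commutes with $S^*$. So $S^*$ is the semisimple part of $\gamma^*$, and it is a polynomial in $\gamma^*$. The operator $D_\tau^*$ multiplies $z^I$ by $|a^I|^{-\tau}$, so it is a polynomial in $\gamma^*$ as well.

(1) By the Remmert--Stein theorem, $Y\cup\{0\}$ is analytic. Its ideal $\mathcal I\subset\mathcal O$ is $\gamma^*$-invariant. Therefore
$$
D_\tau^*\mathcal I\subset\bigcap_k(\mathcal I+\mathfrak m^k)=\mathcal I
$$
by Krull's theorem. Thus $Z$ is tangent to $Y$ near the origin, and hence everywhere by $\gamma$-invariance.

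(2) By Hartogs' theorem $f$ extends to $\C^N$. It fixes the origin, which is the only fixed point of $\gamma$. On each $\mathcal O/\mathfrak m^k$ the operator $f^*$ commutes with $\gamma^*$, hence with $D_\tau^*$. So $f\circ D_\tau$ and $D_\tau\circ f$ have the same Taylor series, and they coincide.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B, (a) implies (b). The implication from (b) to (c) is the theorem of Ornea and Verbitsky \cite{ov-potential,ov-rank}: a compact lck manifold with potential, of dimension at least $3$, embeds holomorphically in a linear Hopf manifold.

Assume (c), and let $Y\subset\C^N\setminus\{0\}$ be the preimage of $X$. By Lemma \ref{lem:jets}, the pair $(\phi,Z)$ of Lemma \ref{lem:shell} restricts to $Y$, and it induces an admissible pair for $X$. The converse part of the proof of Theorem B gives an lck metric on $X$ satisfying \eqref{type}. Its Lee form has no zeros, so it is not exact.
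\end{proof}

\begin{prop}\label{prop:hopf}
Every Hopf surface admits an lck metric satisfying \eqref{type}.
\end{prop}

\begin{proof}
Write the surface as $(\C^2\setminus\{0\})/G$. By Kodaira \cite[\S10]{kodaira}, the group $G$ has a central subgroup $\langle\gamma\rangle$ of finite index $r$, where $\gamma$ is in normal form in suitable coordinates. Let $\phi$, $Z$ and $c$ be as in Lemma \ref{lem:shell}. By Lemma \ref{lem:jets}, the field $Z$ is $G$-invariant.

The transfer $f\mapsto f^r$ is a homomorphism $G\to\langle\gamma\rangle$. Hence there is a character $\chi\colon G\to\R_{>0}$ with $\chi(\gamma)=c$. The function
$$
\phi'=\sum_{[f]\in G/\langle\gamma\rangle}\chi(f)^{-1}f^*\phi
$$
is well defined and satisfies $f^*\phi'=\chi(f)\phi'$ for all $f\in G$. So $(\phi',Z)$ is an admissible pair, and Theorem B applies.
\end{proof}

\section{The type condition on complex surfaces}

\subsection{Classification}

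We recall the following facts (see \cite{bhpv}). A compact complex surface is K\"ahler if and only if $b_1$ is even. A minimal surface with odd $b_1$ is a Kodaira surface, a properly elliptic surface or a surface of class VII. Its Euler number is $0$ in the first two cases and $b_2$ in the third.

By Bogomolov's theorem, proved in \cite{teleman}, a surface of class VII with $b_2=0$ is a Hopf surface or one of the Inoue surfaces of \cite{inoue}. The latter have $b_1=1$. They are quotients of $\mathbb H\times\C$ by groups acting on the upper half-plane $\mathbb H$ through maps $w\mapsto aw+b$ with $a>0$ and $b\in\R$.

\begin{proof}[Proof of Theorem A]
K\"ahler metrics satisfy \eqref{type}. Kodaira surfaces and non-K\"ahler minimal properly elliptic surfaces admit Vaisman metrics \cite{belgun}, and these satisfy \eqref{type} by Proposition \ref{prop:type}. Hopf surfaces are covered by Proposition \ref{prop:hopf}.

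Conversely, let $X$ be a non-K\"ahler surface with a metric satisfying \eqref{type}. Then case (ii) of Theorem B holds, so $\xi$ has no zeros and the Euler number of $X$ vanishes. A blow-up raises the Euler number by one, so $X$ is minimal. By the facts above, it only remains to exclude Inoue surfaces.

On an Inoue surface, the form $\kappa=d\log\operatorname{Im}w$ is globally defined, closed and nowhere zero. Hence its class generates $H^1(X,\R)$, and $\theta=s\kappa+df$ for some $s\in\R$ and some function $f$. The holomorphic field $\xi^{1,0}$ generates an action of $\C$. By Liouville's theorem, $w$ is constant along the lifted orbits, so $\kappa(\xi)=0$. Therefore
$$
|\xi|^2=\theta(\xi)=\xi(f),
$$
which vanishes at a maximum point of $f$. This is a contradiction.
\end{proof}

\subsection{Behavior under deformations}

The existence of a Bismut K\"ahler-like metric is not stable under small deformations \cite{fino-tardini}. On surfaces this is seen by deforming diagonal Hopf surfaces to non-diagonal ones, which have no Vaisman metric \cite{belgun}. The type condition behaves differently.

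\begin{cor}
Whether a compact complex surface admits a Hermitian metric satisfying \eqref{type} depends only on its fundamental group and its Euler number. In particular, this property is both open and closed under deformations.
\end{cor}

\begin{proof}
By Theorem A, such a metric exists exactly when $b_1$ is even, or when the Euler number is zero and the surface is not an Inoue surface. Among surfaces with odd $b_1$ and zero Euler number, the Inoue surfaces are detected by the fundamental group. Indeed, theirs is solvable but not virtually nilpotent. The fundamental group of a Hopf or Kodaira surface is virtually nilpotent, and that of a properly elliptic surface with zero Euler number surjects onto a cocompact Fuchsian group.
\end{proof}

On a surface, SKT and Gauduchon metrics coincide. By Proposition \ref{prop:type} and Corollary \ref{cor:mmo}, an SKT metric satisfying \eqref{type} on a compact surface is therefore Vaisman, and hence Bismut K\"ahler-like \cite[Theorem A]{fino-tardini}. This fails in dimension $3$.

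\begin{example}\label{ex:nil}
Consider a nilmanifold with a unitary invariant coframe of $(1,0)$-forms satisfying
$$
d\varphi^1=d\varphi^2=0,\qquad d\varphi^3=F:=\varphi^{1\bar1}+2\varphi^{1\bar2}+2\varphi^{2\bar2}.
$$
Since $\del\delbar\varphi^{3\bar3}=F\wedge\overline F=0$, the metric is SKT.

Let $e_1,e_2,e_3$ be the dual frame, and put $Ae_1=e_1$ and $Ae_2=2e_1+2e_2$. The only non-zero Chern derivatives of the frame in directions of type $(1,0)$ are $\nabla_{e_j}e_3=-Ae_j$, for $j=1,2$. Hence
$$
T(e_3,e_j)=Ae_j,\qquad T(e_1,e_2)=0 .
$$
It follows that $(\nabla_zT)(x,y)=0$ for all $x,y,z$ of type $(1,0)$, so \eqref{type} holds by Lemma \ref{lem:20}.

On the other hand, \eqref{bismut-chern} and $\nabla^Bg=0$ give $\nabla^B_{\bar e_3}e_j=A^*e_j$ and $\nabla^B_{\bar e_3}e_3=0$. Therefore
$$
(\nabla^B_{\bar e_3}T)(e_3,e_j)=(A^*A-AA^*)e_j .
$$
Since $A$ is not normal, the torsion is not $\nabla^B$-parallel. By \cite{zhao-zheng}, the metric is not Bismut K\"ahler-like.
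\end{example}

\end{document}
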